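# Optimal Transmission Schedules for Connectivity and Aggregation Among Interfering Wireless Nodes

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $n$ radio nodes, placed arbitrarily in the plane or in any fixed dimension, share one channel. In the physical (SINR) model, a transmission succeeds if its signal is strong enough relative to the noise and the signals of all simultaneous transmissions. Powers may be chosen freely. How many time slots are needed to connect the nodes, and at what rate can their readings be aggregated at a sink?

These questions go back to Moscibroda and Wattenhofer [INFOCOM'06] and Moscibroda [IPSN'07]. The best known bounds on the number of slots are $O(\log n)$ [SODA'12] and $O(\log^*\Delta)$ [ICDCS'18], where $\Delta$ is the ratio of the largest to the smallest distance. The best known rates are their reciprocals. Non-constant lower bounds were known only under restrictions on the powers or on the connecting tree.

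We settle both questions. The worst-case number of slots needed for connectivity is $\Theta(\log^* n)$. The lower bound allows any links and any powers, and it holds even for uniformly random nodes. Nevertheless, every set of nodes supports aggregation at a *constant* rate, provided that successive readings may follow different trees. More precisely, the optimal worst-case rate with $t$ trees is $\Theta(\min\{1,t/\log^* n\})$.

## 1 Introduction

Transmissions on a shared channel disturb one another, so a wireless network has to decide both which links to use and when to use them. Picture a field of sensors that must repeatedly report the sum of their readings to a base station. Partial sums can be passed along a spanning tree, and distant parts of the tree can operate at the same time. A long link, however, needs a strong signal and a quiet receiver, and it can silence short links at many scales around its endpoints. If the sensors are badly placed, must the network slow down as it grows?

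We study this question in the standard physical model of interference, with unrestricted power control. The answer depends on whether the tree is allowed to change. With one tree a slowdown is unavoidable, and we determine its order. With a very small number of trees used in rotation, it disappears.

### 1.1 The Transmission Model

Let $V$ be a set of $n\ge2$ *nodes* in $\mathbb R^d$. A *link* $e=(s_e,r_e)$ is an ordered pair of distinct nodes, its *sender* and *receiver*. Its length is $\ell_e=\|s_e-r_e\|$. We write $D(e,f)$ for the least distance between an endpoint of $e$ and an endpoint of $f$.

The model [6] has a path-loss exponent $\alpha$, a threshold $\beta>0$ and a noise level $N\ge0$. We make the usual assumption that $\alpha>d$. A set $L$ of links is *feasible* if its senders are distinct, none of them is a receiver, and there are powers $P_e>0$ with

$$\frac{P_e}{\ell_e^\alpha}\ \ge\ \beta\Big(N+\sum_{f\in L\setminus\{e\}}\frac{P_f}{\|s_f-r_e\|^\alpha}\Big)\qquad\text{for all }e\in L. \tag{1}$$

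A *schedule* is a finite sequence of feasible sets, called *slots*, which is repeated periodically.

Fix a node as the *sink*. An *aggregation tree* is a spanning tree directed towards it. A schedule *carries* a list of aggregation trees, repetitions allowed, if each link occurs in at least as many slots as there are trees in the list that contain it. A schedule with $M$ slots that carries a list of $F$ trees delivers $F$ aggregates per period (see Section 5.1), so its *rate* is $F/M$.

We consider two measures:

- the **connectivity complexity** $\chi(V)$ is the least number of slots in a schedule whose links form a strongly connected graph on $V$;
- the **$t$-tree aggregation rate** $\rho_t(V)$ is the supremum of the rates attainable with at most $t$ distinct trees.

A strongly connected graph contains an aggregation tree, so $\rho_1(V)\ge1/\chi(V)$. All our bounds hold for every choice of sink.

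### 1.2 Related Work

Moscibroda and Wattenhofer [13] introduced the connectivity problem. They showed that uniform powers can require $\Omega(n)$ slots, while power control gives $\chi(V)=O(\log^4 n)$ in the plane. The bound was lowered to $O(\log^3 n)$ by Moscibroda, Wattenhofer and Zollinger [14], and to $O(\log^2 n)$ by Moscibroda [12], who posed the problem of the worst-case aggregation rate. Halldórsson and Mitra [7] then showed that the minimum spanning tree can be scheduled in $O(\log n)$ slots. Avin et al. [2] treat uniform powers on grids and random placements.

Closest to our work is that of Halldórsson and Tonoyan [9]. Using their conflict graphs from [8], they schedule the minimum spanning tree in $O(\log^*\Delta)$ slots. Here $\Delta$, the *spread* of $V$, is not bounded by any function of $n$. They prove two lower bounds. The first, $\Omega(\log\log\Delta)$, concerns powers that are fixed in advance by the link lengths. The second, $\Omega(\log^*\Delta)$, allows arbitrary powers but concerns only the minimum spanning tree. This leaves open whether better links give a constant number of slots, or a constant rate. We know of no earlier non-constant lower bound on $\chi(V)$ for $\alpha>d$, and of no earlier constant-rate guarantee for arbitrary placements.

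Our approach comes from a different problem. Evans and Kirkpatrick [5] bound the frequency with which moving entities must be queried to keep their potential congestion low. In their lower bound, one query can serve only boundedly many demands of each scale, but arbitrarily many over all scales. They overcome this by redistributing the charge of a large-scale demand over the small-scale demands around it. The share that reaches any one recipient decays geometrically with the difference in scale, so the sum over scales converges.

### 1.3 Our Results

We first treat a single tree, and show that the worst-case values of $\chi(V)$ and $1/\rho_1(V)$ are both $\Theta(\log^* n)$ (Theorem 6). The lower bound holds on a line with polynomial spread, so it also shows that the $O(\log^*\Delta)$ bound of [9] is optimal among all trees. It holds with high probability for random nodes as well (Corollary 10).

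We then allow several trees. Our main result is that, for every $V$ and $t$, some $t$ aggregation trees can be scheduled together in

$$O(t+\log^* n)$$

slots (Theorem 9). Thus the $\log^* n$ overhead is paid once for the whole collection. Taking $t=\log^* n$ gives a constant rate, and in the worst case a constant rate requires this many trees, up to a constant factor.

The obstacle to a constant rate resembles the one in [5]. A short link is obstructed by few links of any one scale, but many scales can obstruct it at once. We make the redistribution of [5] part of the schedule itself. The $t$ copies of a long connection are given endpoints that are spread over the surrounding nodes, so that the number reaching any small cluster halves each time the node set branches. The resulting geometric series contributes $O(t)$. Rounding to whole links contributes $O(\log^* n)$.

Several other ingredients are borrowed:

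- Greedy colouring with slowly growing guard distances, analysed over tower-like ranges, is from [8, 9]. So is the pattern of our lower bound, in which one long link faces many smaller copies of an instance.
- The power assignment is Kesselheim's [11].
- Attaching long edges to different representatives of a cluster is a familiar way to reduce degrees in spanners [1].

## 2 Geometric Preliminaries

Feasibility is invariant under scaling, so assume that all distances between nodes are at least $1$. We use a standard hierarchy of nets (cf. [10]). Let $Y_0=V$. For $i\ge1$, let $Y_i$ be a maximal subset of $Y_{i-1}$ with pairwise distances at least $8^i$, and assign each point of $Y_{i-1}$ to a nearest point of $Y_i$.

Following these assignments from a node $p$ leads to its *level-$i$ centre* in $Y_i$. The nodes with the same level-$i$ centre as $p$ form the *level-$i$ cluster* $C_i(p)$. The following is proved in Appendix A.

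**Lemma 1.**

1. *A level-$i$ cluster has diameter less than $3\cdot8^i$.*
2. *For $R\ge1$, a ball of radius $R\,8^i$ meets $O(R^d)$ level-$i$ clusters.*
3. *If $C_i(p)=C_{i-1}(p)$, then every node outside this cluster is at distance more than $8^{i-1}$ from $p$.*

The same set can be a cluster at many levels. The distinct clusters form a tree under inclusion, with root $V$ and the singletons as leaves. Each non-leaf is partitioned by its children, of which there are at least two. We write $C^{(m)}$ for the $m$th ancestor of $C$ in this *cluster tree*, with $C^{(0)}=C$, and with $C^{(m)}=V$ if $m$ exceeds the depth of $C$.

We need one necessary and one sufficient condition for feasibility. Conditions of the first kind are standard (cf. [8]). The second is Kesselheim's [11], stated for an arbitrary order of the links. Both are proved in Appendix B.

**Lemma 2.** *Let $L$ be feasible, $e\in L$ and $R\ge0$. At most $\beta^{-2}(1+R)^{2\alpha}$ links $f\in L\setminus\{e\}$ satisfy $D(e,f)\le R\min\{\ell_e,\ell_f\}$.*

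**Lemma 3.** *There is a constant $\gamma>0$ such that links $e_1,\dots,e_m$, no two sharing an endpoint, form a feasible set whenever*

$$\sum_{j>i}\Big(\frac{\ell_{e_j}}{D(e_i,e_j)}\Big)^\alpha\le\gamma\qquad\text{for every }i.$$

**Remark.** All constants, including those hidden in asymptotic notation, depend only on $d$, $\alpha$ and $\beta$. No idea is lost by taking $d=2$, $\alpha=3$ and $\beta=1$.

## 3 Schedule Optimization: A Fixed Tree

### 3.1 Intrinsic Slot Demand: A Fixed Tree

A lower bound for all trees cannot assume anything about where a long link ends. We therefore use a set that looks the same from each of its points. Similar sets give lower bounds for graph-based interference (see [3]).

A *Cantor family of height $h$* in $V$ is a complete binary tree of height $h$ whose vertices are nonempty subsets of $V$, called *blocks*, with two properties:

- each non-leaf block is the disjoint union of its two children;
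- for some *unit* $u>0$, each block of height $j$ has diameter at most $4^ju$ and is at distance at least $4^ju$ from the rest of $V$.

For example, let

$$Z_h=\Big\{\sum_{i=0}^{h-1}3b_i4^i\ :\ b_i\in\{0,1\}\Big\}\subset\mathbb R .$$

Fixing $b_j,\dots,b_{h-1}$ gives a block of diameter $4^j-1$, at distance at least $2\cdot4^j+1$ from the rest of $Z_h$. These blocks form a Cantor family with unit $1$.

**Lemma 4.** *If $V$ contains a Cantor family of height $h\ge2$, then $\rho_1(V)=O(1/\log^* h)$.*

*Proof.* Let $T$ be an aggregation tree, and consider a schedule of $M$ slots in which every link of $T$ occurs at least $\rho M$ times. Define

$$h_1=0,\qquad Q_k=\beta^{-2}(1+4^{h_k+1})^{2\alpha},\qquad m_k=\lceil2^kQ_k\rceil,\qquad h_{k+1}=h_k+m_k .$$

We prove the following by induction on $k$.

> Let $W$ be a block of height $j\ge h_k$ that does not contain the sink. There is a set $E$ of links of $T$, each with its sender in $W$ and with length at least $4^{j-h_k}u$, such that at least $(k\rho-1+2^{1-k})M$ slots contain a link of $E$.

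Since $W$ avoids the sink, some link $e$ of $T$ has its sender $p$ in $W$ and its receiver outside $W$. Hence $\ell_e\ge4^ju$. For $k=1$, take $E=\{e\}$.

Now let $j\ge h_{k+1}$. For $a=1,\dots,m_k$, let $W_a$ be the sibling of the block of height $j-a$ that contains $p$. The blocks $W_a$ are disjoint subsets of $W\setminus\{p\}$, and each has height at least $h_k$. Let $E_a$ be the set that the induction hypothesis gives for $W_a$. By comparing senders, we see that the sets $E_a$ are disjoint and do not contain $e$.

If $f\in E_a$, then $s_f$ and $p$ lie in a common block of height $j-a+1$. Both $e$ and $f$ have length at least $4^{j-a-h_k}u$. Therefore

$$D(e,f)\le4^{j-a+1}u\le4^{h_k+1}\min\{\ell_e,\ell_f\}.$$

By Lemma 2, a slot that contains $e$ meets at most $Q_k$ of the sets $E_a$. So, for some $a$, at most $Q_kM/m_k\le2^{-k}M$ slots contain both $e$ and a link of $E_a$.

Put $E=E_a\cup\{e\}$. Its links have length at least $4^{j-h_{k+1}}u$, and the number of slots that meet it is at least

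$$(k\rho-1+2^{1-k})M+\rho M-2^{-k}M=\big((k+1)\rho-1+2^{-k}\big)M .$$

This completes the induction.

One of the two blocks of height $h-1$ avoids the sink. As there are only $M$ slots, we get $\rho\le2/k$ whenever $h_k\le h-1$. Finally, $h_k\ge k-1$, so $h_{k+1}\le2^{c(h_k+1)}$ for a constant $c$. The largest $k$ with $h_k\le h-1$ is therefore $\Omega(\log^* h)$. ∎

### 3.2 A Scheme to Schedule Dispersed Links

We state the scheduling scheme in a form that also covers several trees. For $A\ge1$ and $B\ge0$, call a multiset of links *$(A,B)$-dispersed* if, for every cluster $C$ and every integer $m\ge0$, at most $A+B2^{-m}$ of the links have one endpoint in $C$ and the other outside $C^{(m)}$. Directions play no part in this definition.

The *level* $i(e)\ge1$ of a link $e$ is the least $i$ such that both its endpoints lie in one level-$i$ cluster. By Lemma 1, $\ell_e<3\cdot8^{i(e)}$. For an endpoint $p$ of $e$ and a level $i\le i(e)$, let the *age* $a(e,p,i)$ be the number of distinct sets among

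$$C_i(p)\subseteq C_{i+1}(p)\subseteq\dots\subseteq C_{i(e)}(p).$$

Ages lie between $1$ and $n$, whatever the spread.

Put $\delta=\alpha-d>0$ and $R(a)=Ka^{\lceil4/\delta\rceil}$, where $K\ge3$ is a constant chosen below.

**GuardScheme.**

1. Order the links by non-increasing level, breaking ties arbitrarily.
2. Say that $e$ *obstructs* a later link $f$ if some endpoint $p$ of $e$ and some endpoint $z$ of $f$ satisfy
$$\|p-z\|\le R\big(a(e,p,i(f))\big)\,8^{i(f)} . \tag{2}$$
3. In this order, put each link in the first slot that contains no link obstructing it.

**Lemma 5.** *For a suitable $K$, the GuardScheme partitions any $(A,B)$-dispersed multiset of links into $O(A\log^* n+B)$ feasible sets.*

*Proof.* **The slots are feasible.** By (2), links in one slot share no endpoint, and two level-$i$ links in one slot are more than $8^i$ apart.

Fix a link $e$ and one of its endpoints $p$. For a later link $f$ in the same slot, let $D(p,f)$ be the distance from $p$ to the nearer endpoint of $f$. We bound the sum of $(\ell_f/D(p,f))^\alpha$ over these links. The hidden constants in this part do not depend on $K$.

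Suppose that all such links of level $i$ satisfy $D(p,f)\ge X8^i$, where $X\ge1$. By a volume argument, $O((2^jX)^d)$ of them have $D(p,f)$ between $2^jX8^i$ and $2^{j+1}X8^i$. Level $i$ thus contributes

$$\sum_{j\ge0}O\big((2^jX)^d\big)\Big(\frac3{2^jX}\Big)^\alpha=O(X^{-\delta}). \tag{3}$$

Fix an age $a$ that occurs. The levels $i$ with $a(e,p,i)=a$ form an interval, on which $C_i(p)$ is one set $C$. Let $i^+$ be the top of this interval.

Let $f$ be a later link in the slot whose level $i$ lies in the interval. Since $e$ does not obstruct $f$, we have $D(p,f)>R(a)8^i\ge3\cdot8^i$. So both endpoints of $f$ lie outside $C$. It follows that $D(p,f)>8^{i^+-1}$: this is immediate if $i=i^+$, and it is Lemma 1(3) if $i<i^+$. We may therefore apply (3) with

$$X=\max\{R(a),\,8^{i^+-i-1}\}\ \ge\ \big(R(a)\,8^{i^+-i-1}\big)^{1/2}.$$

The sum over $i\le i^+$ is geometric, so age $a$ contributes $O(R(a)^{-\delta/2})=O(K^{-\delta/2}a^{-2})$.

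Summing over all ages and both endpoints of $e$ gives

$$\sum_{f}\Big(\frac{\ell_f}{D(e,f)}\Big)^\alpha=O(K^{-\delta/2}),$$

where $f$ ranges over the later links in the slot of $e$. We fix $K$ so that this is at most $\gamma$. By Lemma 3, every slot is feasible.

**There are few slots.** It suffices to show that each link $f$ is obstructed by $O(A\log^* n+B)$ links. Let $i=i(f)$ and fix an endpoint $z$ of $f$. We count the pairs $(e,p)$ that satisfy (2), with $e$ earlier than $f$, according to their age $a=a(e,p,i)$.

Let $a_1\ge256$ be a constant, and put

$$a_{k+1}=2^{\sqrt{a_k}},\qquad j_k=\lceil\log_8R(a_{k+1})\rceil .$$

Then $a_{k+1}\ge2a_k$ and $j_k=O(\sqrt{a_k})$. So we can choose $a_1$ large enough that $a_k-j_k\ge k+2$ for every $k\ge1$. Also $a_{k+2}\ge2^{a_k}$, so only $O(\log^* n)$ of the numbers $a_k$ are at most $n$.

First suppose that $a<a_1$. Then $\|p-z\|=O(8^i)$, so $C_{i-1}(p)$ is one of $O(1)$ clusters, by Lemma 1(2). The other endpoint of $e$ lies outside this cluster, because $i(e)\ge i$. Dispersion with $m=0$ shows that there are $O(A+B)$ such pairs.

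Now suppose that $a_k\le a<a_{k+1}$. Then $\|p-z\|\le8^{i+j_k}$, so $C=C_{i+j_k}(p)$ is one of $O(1)$ clusters. Raising the level by one lowers the age by at most one. Hence $i+j_k\le i(e)$ and

$$a':=a(e,p,i+j_k)\ge a_k-j_k\ge k+2 .$$

The smallest cluster that contains both endpoints of $e$ is $C^{(a'-1)}$, and it properly contains $C^{(k)}$. So $e$ joins $C$ to a node outside $C^{(k)}$. Dispersion shows that there are $O(A+B2^{-k})$ such pairs.

Summing over the $O(\log^* n)$ values of $k$ and the two choices of $z$ proves the lemma. ∎

Lemmas 4 and 5 determine the complexity of connectivity.

**Theorem 6.** *Every set $V$ of $n$ nodes has $\chi(V)=O(\log^* n)$ and $\rho_1(V)=\Omega(1/\log^* n)$. For every $n$, there is a set $V$ of $n$ collinear nodes, with spread $O(n^2)$, for which $\chi(V)=\Omega(\log^* n)$ and $\rho_1(V)=O(1/\log^* n)$.*

*Proof.* List the nodes in a depth-first order of the cluster tree, and link consecutive nodes in both directions. Every cluster is an interval of this list, so the links are $(4,0)$-dispersed. Lemma 5 gives $\chi(V)=O(\log^* n)$.

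For the second statement, take $Z_h$ with $h=\lfloor\log_2 n\rfloor$, and put any remaining nodes at consecutive integers starting from $2\cdot4^h$. Lemma 4 gives $\rho_1(V)=O(1/\log^* n)$. The other two bounds follow from $\rho_1(V)\ge1/\chi(V)$. ∎

## 4 Schedule Optimization: Changing Trees

The proof of Lemma 4 relies on the long link leaving its block from the same node $p$ every time, so that the same small blocks are silenced again and again. When the tree may change, this burden can be shared.

### 4.1 Intrinsic Slot Demand: Changing Trees

The possible gain is limited by the number of trees.

**Lemma 7.** *For every $V$ and $t\ge1$, we have $\rho_t(V)\le\min\{1,\ t\rho_1(V)\}$.*

*Proof.* Suppose that $M$ slots carry a list of $F$ trees. A node other than the sink sends once for each tree and at most once per slot, so $F\le M$. If the list contains at most $t$ distinct trees, then one of them occurs at least $F/t$ times, so $F/(tM)\le\rho_1(V)$. ∎

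### 4.2 A Scheme to Disperse Endpoints

Taking $t$ copies of the path from Theorem 6 gives only $O(t\log^* n)$ slots. To match Lemma 7, we need the dependence on $t$ to lie entirely in the geometrically decaying term of the dispersion bound.

We build undirected trees $T_1,\dots,T_t$ together, from the top of the cluster tree down. Each edge is created with two *ends*, which descend through the cluster tree until they reach nodes. Every cluster has a queue of ends, and the queue of $V$ is empty.

**DispersalScheme$[t]$.** Process each cluster $C$ before its children.

1. If $C=\{p\}$, attach all the ends in its queue to $p$.
2. Otherwise, let $U_1,\dots,U_b$ be its children, where $b\ge2$.
   - Deal the queue of $C$, from front to back, to the queues of $U_1,\dots,U_b$ in round-robin order.
   - Then, for each $s\in\{1,\dots,t\}$ and $j\in\{1,\dots,b-1\}$, create an edge of $T_s$. Append one of its ends to the queue of $U_j$, and the other to the queue of $U_{j+1}$.

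**Lemma 8.** *The graphs $T_1,\dots,T_t$ are spanning trees of $V$, and together their edges form a $(1,4t)$-dispersed multiset.*

*Proof.* An end that enters the queue of a cluster is eventually attached to a node of that cluster. So the edges of $T_s$ created at $C$ join the children of $C$ in a path. By induction from the leaves, the edges of $T_s$ created at or below $C$ form a spanning tree of $C$. This proves the first statement.

The dealing step has the following property. Of the first $y$ ends in the queue of a cluster, each child receives at most $\lceil y/2\rceil$, and these form a prefix of the child's queue. A child also receives at most $2t$ new ends. By induction from the root, every queue has length at most $4t$.

Now consider the edges with one endpoint in $C$ and the other outside $C^{(m)}$. There are none if $C^{(m)}=V$. Otherwise, each of them was created at a proper ancestor of $C^{(m)}$. One of its ends therefore lay in the queue of $C^{(m)}$ and descended $m$ steps to $C$.

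Apply the prefix property $m$ times, starting with the whole queue of $C^{(m)}$. The number of its ends that reach $C$ is at most

$$\lceil4t/2^m\rceil\le1+4t\,2^{-m}.\qquad ∎$$

Our main result now follows.

**Theorem 9.** *For every set $V$ of $n$ nodes, every sink and every integer $t\ge1$, there is a schedule of $O(t+\log^* n)$ slots that carries a list of $t$ aggregation trees. Consequently,*

$$\inf_{|V|=n}\rho_t(V)=\Theta\Big(\min\Big\{1,\ \frac t{\log^* n}\Big\}\Big).$$

*In particular, every node set supports aggregation at a constant rate, with a period of $O(\log^* n)$ slots.*

*Proof.* Direct the trees of Lemma 8 towards the sink, and apply Lemma 5 with $A=1$ and $B=4t$. The rate is $\Omega(t/(t+\log^* n))$. The matching upper bound on the rate follows from Lemma 7, applied to the node set of Theorem 6. For the last statement, take $t=\log^* n$. ∎

Both schemes are deterministic. For rational coordinates, they find the trees and the slots in time polynomial in $t$ and the input size. The powers are given by recurrence (4) in Appendix B.

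## 5 Discussion

### 5.1 The Sensor Field Revisited

Suppose that the sensors produce a stream of *frames*, each consisting of one reading per node, and that a schedule carries the list $T_1,\dots,T_F$. Divide the frames into groups of $F$, and route the $s$th frame of every group along $T_s$.

A node whose subtree in $T_s$ has height $y$ sends its partial sum for the $s$th frame of group $x$ during period $x+y$. Its children have reported in earlier periods, so this sum is available. After an initial delay, the sink completes $F$ frames per period. The same applies to maxima, and to any other aggregate whose partial results combine into a single packet.

By Theorem 9, a sensor field of any size and shape can therefore report at a constant fraction of the rate of one isolated link. This guarantee concerns throughput. We have not tried to minimize the delay and, as in [7, 12, 13], we place no bound on the powers.

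### 5.2 Extensions of the Model and the Bounds

**Random placements.** The lower bound does not need an adversary, because $\log^*$ grows so slowly that a tiny Cantor family is enough. We find one in a random set in the way that Devroye and Morin [4] find exponential chains. The proof is in Appendix C.

**Corollary 10.** *Let $V$ consist of $n$ independent uniform points in a $d$-dimensional cube. With probability $1-o(1)$, we have $\chi(V)=\Theta(\log^* n)$ and $\rho_t(V)=\Theta(\min\{1,t/\log^* n\})$ for all $t\ge1$.*

**Tolerating failures.** Halldórsson and Mitra [7] obtain $k$-edge-connectivity in $O(k^4\log n)$ slots. Lemma 5 gives a stronger property in fewer slots.

**Corollary 11.** *For $1\le k<n$, every set of $n$ nodes has a schedule of $O(k^2\log^* n)$ slots whose links remain strongly connected after the removal of any $k-1$ nodes.*

*Proof.* In the depth-first order of Theorem 6, link each node in both directions to each of the next $k$ nodes. After $k-1$ removals, consecutive survivors are still linked. At most $2k(k+1)$ links have exactly one endpoint in any given interval of the order. The links are thus $(2k(k+1),0)$-dispersed, and Lemma 5 applies. ∎

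**Several receivers for one transmission.** Some versions of the model count a link from the sender to every node that decodes it. Our lower bound on connectivity holds there too. A strongly connected graph contains an aggregation tree, whose links have distinct senders. The links of this tree that succeed in any one slot form a feasible set in our sense, so Lemma 4 applies.

**Other metrics.** The scheduling bounds use only the triangle inequality and one packing property: for $R\ge1$, a ball of radius $Rx$ contains $O(R^d)$ points at pairwise distance at least $x$. They hold in every metric with this property for some $d<\alpha$, with constants that also depend on the packing constant. Lemma 4 holds for every $\alpha>0$.

## Appendix A. Proof of Lemma 1

By the maximality of $Y_j$, each point of $Y_{j-1}$ is assigned to a point at distance less than $8^j$. So the distance from a node to its level-$i$ centre is less than $\frac87\,8^i$. This gives (1).

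The centres of the level-$i$ clusters that meet a ball of radius $R\,8^i$ lie in the concentric ball of radius $(R+\frac87)8^i$. They are at least $8^i$ apart, so a volume argument gives (2).

For (3), let $c$ be the level-$i$ centre of $p$. The node $c$ is its own centre at every level up to $i$, and it lies in $C_i(p)=C_{i-1}(p)$. Hence it is also the level-$(i-1)$ centre of $p$.

Let $q\notin C_i(p)$, and let $c'$ and $c''$ be its centres at levels $i-1$ and $i$. Then $c''\ne c$, and $c''$ is a nearest point of $Y_i$ to $c'$. Therefore

$$8^i\le\|c-c''\|\le\|c-c'\|+\|c'-c''\|\le2\|c-c'\|.$$

It follows that $\|p-q\|\ge(4-\frac{16}7)8^{i-1}>8^{i-1}$. ∎

## Appendix B. Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* For $f\in L\setminus\{e\}$, inequality (1) for $f$ gives $P_f\ge\beta P_e\ell_f^\alpha/\|s_e-r_f\|^\alpha$. Substituting this into (1) for $e$, we obtain

$$\sum_{f\in L\setminus\{e\}}\Big(\frac{\ell_e\ell_f}{\|s_e-r_f\|\,\|s_f-r_e\|}\Big)^\alpha\le\beta^{-2}.$$

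Write $D=D(e,f)$. If $D$ is attained by the two senders or by the two receivers, the product in the denominator is at most $(D+\ell_e)(D+\ell_f)$. Otherwise it is at most $D(D+\ell_e+\ell_f)$, which is smaller. So each link with $D\le R\min\{\ell_e,\ell_f\}$ contributes at least $(1+R)^{-2\alpha}$ to the sum. ∎

*Proof of Lemma 3.* We follow Kesselheim's argument [11]. Increasing $\beta$ or $N$ only makes (1) harder to satisfy, so assume that $\beta\ge1$ and $N>0$. Set

$$\gamma=\frac1{8\cdot3^\alpha\beta(1+\beta)}<1 .$$

Write $e_j=(s_j,r_j)$, $\ell_j=\ell_{e_j}$ and $g_{kj}=\|s_k-r_j\|^{-\alpha}$. For $i<j$, write $w_{ij}=(\ell_j/D(e_i,e_j))^\alpha$. Define the powers in order by

$$G_j=N+\sum_{k<j}P_kg_{kj},\qquad P_j=2\beta\,\ell_j^\alpha\,G_j . \tag{4}$$

The signal at $r_i$ is $P_ig_{ii}=2\beta G_i$. The noise and interference there total $G_i+H_i$, where $H_i=\sum_{j>i}P_jg_{ji}$. It therefore suffices to prove that $H_i\le G_i$. By (4),

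$$H_i=2\beta N\sum_{j>i}\ell_j^\alpha g_{ji}+2\beta\sum_kP_k\sum_{j>\max\{i,k\}}\ell_j^\alpha g_{kj}g_{ji}.$$

The first term is at most $2\beta\gamma N$.

For the second term, let $j>\max\{i,k\}$, and put $x=\|s_k-r_j\|$ and $y=\|s_j-r_i\|$. Since $w_{ij}<1$, we have $\ell_j\le y$. Hence $\|s_k-r_i\|\le x+\ell_j+y\le3\max\{x,y\}$, and

$$\ell_j^\alpha g_{kj}g_{ji}=\Big(\frac{\ell_j}{xy}\Big)^\alpha\le3^\alpha g_{ki}\Big(\frac{\ell_j}{\min\{x,y\}}\Big)^\alpha\le3^\alpha g_{ki}(w_{kj}+w_{ij}).$$

The sum of this over $j$ is at most $2\cdot3^\alpha\gamma\,g_{ki}$. Thus

$$H_i\le4\beta\,3^\alpha\gamma\Big(N+\sum_kP_kg_{ki}\Big)=\frac{G_i+2\beta G_i+H_i}{2+2\beta},$$

which rearranges to $H_i\le G_i$. ∎

## Appendix C. Proof of Corollary 10

Let $h=\lfloor\frac12\log_2\log_2 n\rfloor$, so that $\log^* h\ge\log^* n-O(1)$. By Lemmas 4 and 7 and Theorems 6 and 9, it suffices to show that $V$ contains a Cantor family of height $h$ with probability $1-o(1)$.

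Scale the cube to have volume $n$. For large $n$, it contains at least $n/2$ unit cubes with disjoint interiors. In each of them, place a copy of $Z_h$ scaled by $u=4^{-h-1}$, starting at the centre and running parallel to the first axis. Surround each point of the copy by a ball of radius $u/2$. These balls are disjoint, and they are at distance at least $1/4=4^hu$ from the boundary of the unit cube.

Call a unit cube *good* if each of its balls contains exactly one node and the cube contains no other node. In a good cube, the nodes that correspond to a height-$j$ block of $Z_h$ have diameter at most $(4^j-1)u+u=4^ju$. Their distance from the other nodes in the cube is at least $2\cdot4^ju$, and their distance from the nodes outside it is at least $4^hu$. A good cube therefore yields a Cantor family of height $h$.

First let the nodes come from a Poisson process of unit intensity. Each ball has volume $v=2^{-O(h)}$. The unit cubes are then good independently, each with probability

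$$e^{-1}v^{2^h}=2^{-O(h2^h)}=n^{-o(1)}.$$

So the probability that none is good is at most $\exp(-n^{1-o(1)})$.

The process has exactly $n$ points with probability $\Theta(n^{-1/2})$, and conditioned on this event its points are independent and uniform. For $n$ uniform points, the probability that no cube is good is therefore at most $O(\sqrt n)\exp(-n^{1-o(1)})=o(1)$. ∎
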